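\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\st}{\mathrm{s}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\ev}{\mathrm{ev}}
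\newcommand{\Gad}{G^{\mathrm{ad}}}
\newcommand{\gLie}{\mathfrak{g}}
\newcommand{\tLie}{\mathfrak{t}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hv}{h^{\vee}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Poincar\'e families in every genus $g \geq 2$]{Poincar\'e families of $G$-bundles in every genus $g \geq 2$ and every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group and $C$ a smooth projective curve of genus $g$, over an algebraically closed field of any characteristic.
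Biswas and Hoffmann computed the order of the obstruction to a Poincar\'e family of regularly stable $G$-bundles on $C$,
generically for $g \geq 3$ and globally for $g \geq 4$.
We prove both formulas for all $g \geq 2$, without exception; the global one fails for $g = 1$.
We also show that a Poincar\'e family never extends beyond the regularly stable locus.
The main ingredient is a codimension estimate for bundles with extra automorphisms, unipotent and infinitesimal ones included.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g \geq 2$. Over the complex numbers, the moduli space of stable vector bundles
of rank $n$ and degree $d$ on $C$ carries a Poincar\'e bundle precisely when $n$ and $d$ are coprime.
Non-existence was first shown by Newstead, for $d = 0$ \cite{Ne}.
Ramanan proved it whenever $\gcd(n,d) > 1$, even over a non-empty Zariski-open subset \cite{Ra}.
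Balaji, Biswas, Nagaraj and Newstead took up the question for topologically trivial principal bundles under a complex semisimple group \cite{BBNN}.

Now let $G$ be a reductive group with center $Z$, over an algebraically closed field, and fix a type $d \in \pi_1(G)$.
A stable $G$-bundle is regularly stable if $Z$ is its whole automorphism group scheme.
Over the locus of these bundles the moduli stack is a gerbe, whose class $\psi_G^d$ is the obstruction to a Poincar\'e family.
Biswas and Hoffmann expressed the order of $\psi_G^d$ in terms of the root datum, at the generic point if $g \geq 3$,
and on the whole regularly stable locus if $g \geq 4$ \cite[Theorems 6.6 and 6.8]{BH}.
These bounds on $g$ come from an estimate for the bundles with extra automorphisms.
In characteristic $0$ one can use a stronger estimate of Faltings \cite[Theorem II.6]{faltings},
which leaves open only the global order for $g = 2$ and groups with a quotient $\PGL_2$ \cite[Remark 6.10]{BH}.
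In positive characteristic, unipotent automorphisms stand in the way of Faltings' argument,
and the hypothesis $g \geq 4$ has been carried over into later work; see \cite{BGH} and \cite[Theorem C]{FV}.

We remove all these restrictions. Both order formulas hold for every $g \geq 2$, every reductive group, every type and every characteristic
(Theorem \ref{thm:order}). This includes the case left open in characteristic $0$, where the complement of the regularly stable locus really contains a divisor.
The range $g \geq 2$ is optimal for the global formula (Example \ref{ex:elliptic}).
We then turn to the whole moduli space of semistable bundles, and show that every open subset with a Poincar\'e family lies in the regularly stable locus
(Theorem \ref{thm:domain}). This determines the points near which a Poincar\'e family exists,
and the pairs $(G,d)$ for which one exists on the entire moduli space (Corollary \ref{cor:existence}).

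The geometric input is Theorem \ref{thm:codim}. For simple $G$ with dual Coxeter number $\hv$, it says that the bundles which are not regularly stable
have codimension at least $(\hv-1)(g-2)+1$, and at least $2$ unless $g = 2$ and they are rank two bundles of even degree, up to center.
Two arguments deal with unipotent automorphisms.
For infinitesimal ones, we show that a closed substack of small codimension contains a bundle induced from a maximal torus and of small degree
(Section \ref{sec:BN}). For the others, we show that a family of automorphisms of small codimension would extend over the non-stable locus,
and would then preserve every Borel reduction (Section \ref{sec:aut}). Section \ref{sec:proof} puts the estimates together.
The results on Poincar\'e families are stated in Section \ref{sec:obstruction} and proved in Sections \ref{sec:weights} and \ref{sec:boundary}.

Several ideas are taken from \cite{BH}: testing on bundles of minuscule degree, excluding divisors by means of the Picard groups computed in \cite{pic},
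and deducing orders from weights of line bundles. Semisimple automorphisms are treated as in characteristic $0$, by passing to a centralizer.

\section{Regularly stable $G$-bundles} \label{sec:regstab}

The base field $k$ is algebraically closed, of characteristic $p \geq 0$.
The curve $C$ is connected, smooth and projective of genus $g \geq 2$, with Jacobian $J$.
The group $G$ is smooth, connected and reductive, with Lie algebra $\gLie$, scheme-theoretic center $Z$ and adjoint group $\Gad = G/Z$.
We fix a maximal torus and a Borel subgroup $T \subseteq B \subseteq G$.
They give the roots $\Phi$, the positive roots $\Phi^+$, the Weyl group $W$ and the lattice $\Lambda = \Hom(\Gm, T)$.
The quotient of $\Lambda$ by the coroot lattice is $\pi_1(G)$.

For a smooth affine group $H$, the stack $\calM_H$ of principal $H$-bundles on $C$ is smooth, and
\begin{equation} \label{eq:dim}
  \dim_F \calM_H = (g-1) \dim H - \deg \ad(F).
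\end{equation}
The connected components of $\calM_G$ are the $\calM_G^d$ with $d \in \pi_1(G)$.
A $G$-bundle is \emph{stable} (\emph{semistable}) if $\deg \ad(F) < 0$ (respectively $\leq 0$) for each reduction $F$ to a maximal proper parabolic subgroup.
A stable bundle $E$ is \emph{regularly stable} if $\Aut(E) = Z$ as group schemes. These conditions define open substacks
\[
  \calM_G^{d,\rs} \subseteq \calM_G^{d,\st} \subseteq \calM_G^{d,\sst} \subseteq \calM_G^d .
\]
Let $\pi: \calM_G^{d,\sst} \to \frakM_G^d$ be the moduli space \cite{GLSS}. It is an irreducible normal variety whose points are the S-equivalence classes.
The stable and the regularly stable locus are inverse images of open subsets $\frakM_G^{d,\st}$ and $\frakM_G^{d,\rs}$ \cite[Proposition 2.3]{BH}.
We use the following standard property of S-equivalence.
\begin{itemize}
\item[(S)] Let $P$ be a maximal parabolic subgroup with Levi subgroup $L$. Let $F$ be a $P$-bundle with $\deg \ad(F) = 0$, and $F_L$ the induced $L$-bundle.
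If one of $F \times^P G$, $F_L$ and $F_L \times^L G$ is semistable, then all three are, and the two $G$-bundles have the same image under $\pi$.
\end{itemize}

For simple $G$, let $\gamma$ be the highest root and $\rho$ the half sum of the positive roots.
The dual Coxeter number is $\hv = \langle \rho, \gamma^{\vee} \rangle + 1$.
We denote by $m$ the smallest dimension of $G/P$ for a proper parabolic subgroup $P$.

\begin{lemma} \label{lem:roots}
Let $G$ be simple. There are $\hv - 2$ disjoint pairs $\{\beta, \beta'\} \subseteq \Phi^+$ with $\beta + \beta' = \gamma$.
Moreover $m \geq \hv - 1$, and $m \geq 3$ unless $G$ is of type $A_1$ or $A_2$.
\end{lemma}
\begin{proof}
For $\beta \in \Phi^+ \setminus \{\gamma\}$ we have $\langle \beta, \gamma^{\vee} \rangle \in \{0,1\}$.
Since $\langle 2\rho, \gamma^{\vee} \rangle = 2\hv - 2$, the value $1$ occurs $2\hv - 4$ times,
and $\beta \mapsto \gamma - \beta$ pairs off these roots.
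The unipotent radical of a proper parabolic subgroup $P \supseteq B$ contains $\gamma$ and a root from each pair. Hence $m \geq \hv - 1$.
Finally, $\hv \leq 3$ only in types $A_1$, $A_2$ and $B_2$, and $m = 3$ in type $B_2$.
\end{proof}

\begin{lemma} \label{lem:nonstable}
Let $G$ be simple of adjoint type. The complement of $\calM_G^{d,\st}$ has codimension at least $(g-1)m$.
It contains a divisor only if $g = 2$, $G = \PGL_2$ and $d = 0$.
\end{lemma}
\begin{proof}
The bundle at the geometric generic point of a component of the complement has a reduction $F$ to a maximal parabolic subgroup $P$ with $\deg \ad(F) \geq 0$.
As $\calM_P \to \calM_G$ is representable, \eqref{eq:dim} shows that the component has codimension at least $(g-1) \dim G/P + \deg \ad(F)$.
This number equals $1$ only if $g = 2$, $G/P = \bbP^1$ and $\deg \ad(F) = 0$.
\end{proof}

\begin{definition}
Let $q: G \to \PGL_2$ be the projection onto a simple factor of $\Gad$. We call $q$ \emph{exceptional} if $g = 2$ and $q_*(d) = 0$ in $\pi_1(\PGL_2)$.
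\end{definition}

\begin{theorem} \label{thm:codim}
Suppose that $G$ is not a torus, and let $\hv$ be the smallest dual Coxeter number of a simple factor of $\Gad$.
\begin{itemize}
\item[i)] The complement of $\calM_G^{d,\rs}$ in $\calM_G^d$ has codimension at least \[(\hv-1)(g-2)+1.\] In particular, $\calM_G^{d,\rs}$ is not empty.
\item[ii)] If this complement contains a prime divisor $D$, then there is an exceptional $q$ such that $q_* E$ is non-stable for all $E$ in $D$.
\end{itemize}
\end{theorem}

The proof occupies the next three sections. For a torus, every bundle is regularly stable.

\begin{remark}
For $G = \SL_n$ the non-stable locus has codimension $(n-1)(g-1)$. So the bound in (i) is attained for $n = 2$, and its coefficient of $g$ is optimal for every $n$.
We do not determine the exact codimension for general $G$. It would be natural for it to equal the codimension of the non-stable locus,
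but we cannot prove this; the main difficulty is with automorphism groups containing $\alpha_p$. The results on Poincar\'e families do not need it.
\end{remark}

\section{Brill-Noether loci} \label{sec:BN}

In this section and the next, $G$ is simple of adjoint type.
A $T$-bundle $F$ of degree $\nu \in \Lambda$ and a root $\beta$ give a line bundle $\beta(F)$ of degree $\langle \beta, \nu \rangle$.
The resulting map $\calM_T^{\nu} \to \Pic^{\langle \beta, \nu \rangle}(C)$ is flat and surjective.

\begin{definition}
A closed substack $\calW \subseteq \calM_G^d$ is \emph{thin} if there is a finite set $\Sigma \subseteq J(k)$ with the following property.
Whenever a $T$-bundle $F$ induces a $G$-bundle in $\calW$, we have $\rmH^0(C, \beta(F) \otimes \zeta) \neq 0$ for some $\beta \in \Phi$ and some $\zeta \in \Sigma$.
\end{definition}

\begin{example} \label{ex:nil}
Let $p > 0$. Let $\calW_{\mathrm{nil}}$ be the locus of all $E$ that have a nonzero section $\theta \in \rmH^0(C, \ad(E))$ with $\theta^{[p]} = 0$.
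The lines in $\rmH^0(C, \ad(E))$ are parameterized by a stack which is proper over $\calM_G^d$, and the equation $\theta^{[p]} = 0$ is homogeneous.
So $\calW_{\mathrm{nil}}$ is closed. Suppose that $E$ is induced from $F$, and that no $\beta(F)$ has a nonzero section.
Then $\rmH^0(C, \ad(E))$ is the Lie algebra $\tLie$ of $T$, in which $\theta^{[p]} = 0$ implies $\theta = 0$. Hence $\calW_{\mathrm{nil}}$ is thin.
\end{example}

\begin{example} \label{ex:zeta}
Let $G = \PGL_n$ and $0 \neq \zeta \in J(k)$. Let $\calW_{\zeta}$ be the closed locus of all $\bbP(V)$ with $\Hom(V, V \otimes \zeta) \neq 0$.
If $\bbP(V)$ is induced from $F$, then $V^* \otimes V$ is the direct sum of $\calO_C^n$ and the $\beta(F)$. Hence $\calW_{\zeta}$ is thin.
\end{example}

Fix a point $x \in C(k)$. For $\nu \in \Lambda$, let $F(\nu x)$ be the product of $F$ with the $T$-bundle $\nu_* \calO_C(x)$.
The next lemma rests on the usual procedure of sweeping out Schubert varieties by minimal parabolic subgroups, applied here to a substack of $\calM_G^d$.

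\begin{lemma} \label{lem:schubert}
Let $\calW \subseteq \calM_G^d$ be a non-empty irreducible closed substack of codimension $c$, and let $F$ be any $T$-bundle of degree $0$.
Then $\calW$ contains the $G$-bundle induced from $F(\nu x)$ for some $\nu \in \Lambda$ with
\begin{equation} \label{eq:length}
  \sum_{\beta \in \Phi^+} \max \bigl( 0, |\langle \beta, \nu \rangle| - 1 \bigr) \leq c.
\end{equation}
\end{lemma}
\begin{proof}
Let $t$ be a local parameter at $x$. Let $I$ be the Iwahori subgroup of the loop group $LG$ defined by $B$,
and let $P_0, \ldots, P_l$ be the minimal parahoric subgroups strictly containing $I$; see \cite{IM, PR}.
The group $LG$ acts on the right, by regluing, on the stack $\widehat{\calM}$ of $G$-bundles trivialized on the formal disc at $x$.
Every $G$-bundle is trivial on $C \setminus \{x\}$ \cite{DS}, so this action is transitive on $k$-points.
Two points of the same type differ by a point of the neutral component of $LG$, that is, by an element of the subgroup generated by the $P_i(k)$.

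The stack $\calQ := \widehat{\calM}^d/I$ is a $G/B$-bundle over $\calM_G^d$, and each projection $p_i: \calQ \to \widehat{\calM}^d/P_i$ is a $\bbP^1$-bundle.
For a non-empty irreducible closed substack $\calY \subseteq \calQ$, put $\calY P_i := p_i^{-1}(p_i(\calY))$.
This is again irreducible and closed, and it contains $\calY$. If $\calY P_i = \calY$ for all $i$, then $\calY = \calQ$ by the transitivity above.
So unless $\calY = \calQ$, one of these operations lowers the codimension.
Taking for $\calY$ the inverse image of $\calW$, we find indices $i_1, \ldots, i_n$ with $n \leq c$ and
\begin{equation} \label{eq:sweep}
  \calY P_{i_1} \cdots P_{i_n} = \calQ.
\end{equation}

A trivialization of $F$ on the disc gives a point $\widehat{F}$ of $\widehat{\calM}$.
Choose an element $\omega$ of length zero in the extended affine Weyl group $\Lambda \rtimes W$ such that $\widehat{F} \omega$ has type $d$.
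The projective variety
\[
  S := \omega P_{i_n} \cdots P_{i_1}/I \subseteq LG/I
\]
is a union of cells $IwI/I$, with $w$ of length at most $n$. It maps to $\calQ$ by $h \mapsto \widehat{F} h$.
The inverse image of $\calY$ in $S$ is closed, and it is non-empty by \eqref{eq:sweep}.
It is stable under $T$, because $T$ acts on $F$ by automorphisms. By Borel's theorem it contains a $T$-fixed point.

Each cell $IwI/I$ is an affine space on which $T$ acts linearly with weights in $\Phi$. So the fixed point is $wI$ for some $w = t^{\nu} \bar{w}$,
$\bar{w} \in W$, of length at most $c$. The $G$-bundle underlying $\widehat{F} w$ is induced from $F(\pm \nu x)$, the sign depending only on conventions.
In the length formula of Iwahori and Matsumoto \cite{IM}, each positive root $\beta$ contributes $|\langle \beta, \nu \rangle|$ or $|\langle \beta, \nu \rangle \pm 1|$.
This gives \eqref{eq:length}, which does not depend on the sign of $\nu$.
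\end{proof}

\begin{proposition} \label{prop:thin}
A thin substack $\calW \subseteq \calM_G^d$ has codimension at least $(\hv-1)(g-2)+1$, and also at least $2$.
\end{proposition}
\begin{proof}
We may assume that $\calW$ is non-empty and irreducible, of codimension $c$.
Only finitely many $\nu \in \Lambda$ satisfy $|\langle \beta, \nu \rangle| \leq g-1$ for all roots $\beta$,
and a general line bundle of degree at most $g-1$ has no nonzero section.
So for a general $T$-bundle $F$ of degree $0$, none of the corresponding $F(\nu x)$ induces a bundle in $\calW$.
Lemma \ref{lem:schubert} therefore provides a $\nu$ which satisfies \eqref{eq:length} and has $\langle \beta, \nu \rangle \geq g$ for some root $\beta$.

The left side of \eqref{eq:length} is $W$-invariant, so we may estimate it for dominant $\nu$. Then $\langle \gamma, \nu \rangle \geq g$.
The root $\gamma$ contributes at least $g-1$, and each pair in Lemma \ref{lem:roots} contributes at least $g-2$. Thus
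\[
  c \geq (g-1) + (\hv-2)(g-2) = (\hv-1)(g-2) + 1.
\]

It remains to exclude $c = 1$. We use the following facts from \cite[Theorem 5.3.1 and Definition 5.2.5]{pic}.
Every regular function on $\calM_G^d$ is constant.
Every line bundle on $\calM_G^d$ has a class $b$, which is a $W$-invariant symmetric bilinear form on $\Lambda$, and those with $b = 0$ form a finite group.
If $\delta \in \Lambda$ lifts $d$, then $T$ acts on the fibers of the pullback to $\calM_T^{\delta}$ through the character $b(-\delta, \cdot)$,
and this pullback is nontrivial if $b \neq 0$.

Suppose that $\calW$ is a prime divisor. By the first fact, no positive power of $\calO(\calW)$ is trivial.
So its class $b$ is nonzero, and hence nondegenerate because $G$ is simple.
Choose a lift $\delta$ of $d$ which is zero or minuscule, so that $|\langle \beta, \delta \rangle| \leq 1 \leq g-1$ for all $\beta$.
Since $\calW$ is thin, the canonical section of $\calO(\calW)$ does not vanish at a general point of $\calM_T^{\delta}$.
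So $T$ acts trivially on the fiber there, which forces $\delta = 0$.
On $\calM_T^0$, the section can vanish only where some $\beta(F) \otimes \zeta$ is trivial. That locus has codimension $g \geq 2$.
Hence the section has no zeros on $\calM_T^0$, and the pullback of $\calO(\calW)$ is trivial. This contradicts $b \neq 0$.
\end{proof}

\section{Automorphisms of stable bundles} \label{sec:aut}

Recall that $G$ is simple of adjoint type. The inertia stack parameterizes pairs $(E,u)$ with $u \in \Aut(E)$.
The following lemma is a form of the well-known separatedness of the stable locus, for which see \cite{GLSS, heinloth}. We include a direct proof.

\begin{lemma} \label{lem:finite}
The inertia stack of $\calM_G^{d,\st}$ is finite over $\calM_G^{d,\st}$.
\end{lemma}
\begin{proof}
Let $P$ be a parabolic subgroup, and $\mathfrak{v} \subseteq \gLie$ a $P$-submodule whose determinant is a nontrivial character.
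This character is dominant, being the weight of a line in an exterior power of $\gLie$ which is stable under a Borel subgroup.
So for every reduction of a stable bundle to $P$, the vector bundle associated with $\mathfrak{v}$ has negative degree.

The inertia stack is affine and of finite type over $\calM_G^{d,\st}$, so we check the valuative criterion.
Let $R$ be a complete discrete valuation ring with uniformizer $\varpi$ and algebraically closed residue field.
Let $\calE$ be a $G$-bundle on $C_R$ with stable special fiber $E_0$, and let $u$ be an automorphism of its generic fiber.
Trivialize $\calE$ over the completed local ring $A$ of $C_R$ at the generic point of the special fiber.
By the Cartan decomposition, $u = g_1 \lambda(\varpi) g_2$ with $g_1, g_2 \in G(A)$ and $\lambda \in \Lambda$.
If $\lambda = 0$, then $u$ is regular in codimension one, and hence on all of $C_R$.

Suppose $\lambda \neq 0$, and let $-r < 0$ be the lowest weight of $\lambda$ on $\gLie$.
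Then $\varpi^r \Ad(u)$ is an endomorphism of $\ad(\calE)$. Its restriction $\phi$ to $\ad(E_0)$ is generically the projection onto $\gLie_{-r}$,
composed with the reductions of $\Ad(g_1)$ and $\Ad(g_2)$.
The subspaces $\gLie_{-r}$ and $\gLie_{>-r}$ are stable under the parabolic subgroups defined by $-\lambda$ and $\lambda$, and have nontrivial determinants.
Generic parabolic reductions extend over the curve. So the saturation of the image of $\phi$ and the kernel of $\phi$ are both subbundles of the kind considered above,
and have negative degree. This is impossible, since $\deg \ad(E_0) = 0$.
\end{proof}

\begin{proposition} \label{prop:hartogs}
Let $c_0$ be the codimension of the non-stable locus in $\calM_G^d$.
The stable bundles whose automorphism group has a nontrivial geometric point form a locus of codimension at least $c_0 - 1$.
\end{proposition}
\begin{proof}
This locus is covered by the images of those irreducible components of the inertia stack which are not set-theoretically contained in the identity section.
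Let $\calJ$ be the normalization of such a component, taken with its reduced structure. Suppose that its image has codimension $c \leq c_0 - 2$.

By Lemma \ref{lem:finite}, $\calJ$ is finite over $\calM_G^{d,\st}$. Let $\bar{\calJ}$ be the normalization of $\calM_G^d$ in $\calJ$.
It is normal and finite over $\calM_G^d$, and it contains $\calJ$ as the dense open inverse image of the stable locus.
The complement of $\calJ$ in $\bar{\calJ}$ has codimension at least $c_0 - c \geq 2$.
Since $G$ is affine, the tautological automorphism of the universal bundle on $C \times \calJ$ extends to $C \times \bar{\calJ}$.

Choose a $k$-point of $\calJ$ which gives a pair $(E,u)$ with $u \neq 1$. We claim that $u$ preserves every reduction $F$ of $E$ to $B$.
Let $\lambda$ be a regular dominant cocharacter. The homomorphisms $b \mapsto \lambda(a) b \lambda(a)^{-1}$ of $B$ extend to $a = 0$.
Applied to $F$, they give a $G$-bundle $\calE$ on $C \times \bbA^1$, together with an isomorphism to the constant family $E$ over $\Gm$.
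Our point of $\calJ$ lifts the classifying map $\bbA^1 \to \calM_G^d$ to $\bar{\calJ}$ over $\Gm$.
By finiteness, the lift extends over $\bbA^1$. Hence $u$ extends to an automorphism of $\calE$.
In a local trivialization of $F$, this says that $\lambda(a) u \lambda(a)^{-1}$ has a limit as $a \to 0$.
So $u$ takes values in $B$, as claimed.

Now trivialize $E$ over a dense open subset of $C$. Each Borel subgroup of $G$ defines a reduction there, which extends to $C$.
Thus the values of $u$ lie in every Borel subgroup, and so in $Z = 1$. This contradicts $u \neq 1$.
\end{proof}

\begin{lemma} \label{lem:toral}
Let $p > 0$. The stable bundles $E$ with a nonzero section $\theta \in \rmH^0(C, \ad(E))$ satisfying $\theta^{[p]} = \theta$
form a locus of codimension at least $(g-1) \max(2,m)$.
\end{lemma}
\begin{proof}
The section $\theta$ defines a nontrivial action of $\mu_p$ on $E$.
Homomorphisms $\mu_p \to G$ are rigid up to conjugation, and have smooth centralizers \cite[Expos\'e XI, \S 5]{sga3}.
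Each of them is conjugate to one with values in $T$ \cite[11.8]{borel}.
As $C$ is connected, $E$ therefore reduces to the centralizer $H$ of one of the finitely many nontrivial homomorphisms $\tau: \mu_p \to T$.

The roots occurring in the Lie algebra of $H$ are the $\beta$ with $\beta \circ \tau = 1$. This set is stable under $\beta \mapsto -\beta$.
So the determinant of the adjoint representation of $H$ is trivial on $T$, and hence has finite order.
By \eqref{eq:dim}, $\calM_H$ has dimension $(g-1) \dim H$. It remains to show $\dim G/H \geq \max(2,m)$.

The number $\dim G/H$ is even, and it is positive because the roots generate the character group of $T$.
For the same reason, $\gLie$ contains no $G$-stable line: such a line would lie in $\tLie$ and be annihilated by all roots.
The line in $\tLie$ tangent to $\tau$ is fixed by $H$. The closure of its orbit in $\bbP(\gLie)$ contains a projective orbit, which is not a point.
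Hence $\dim G/H \geq m$.
\end{proof}

\section{Proof of Theorem \ref{thm:codim}} \label{sec:proof}

Assume first that $G$ is simple of adjoint type, and put $N := (\hv-1)(g-2)+1$.
By Lemmas \ref{lem:roots} and \ref{lem:nonstable}, the non-stable locus has codimension at least $(\hv-1)(g-1) \geq N$,
and it contains a divisor only in the exceptional case.
So it suffices to show that every irreducible component of $\calM_G^{d,\st} \setminus \calM_G^{d,\rs}$ has codimension at least $\max(2,N)$.
Let $E$ be the bundle at its geometric generic point. Then $\Aut(E)$ is a nontrivial finite group scheme.

Suppose that $\Aut(E)$ has a point $u \neq 1$. If $m \geq 3$, then Proposition \ref{prop:hartogs} gives codimension at least
\[
  (g-1)m - 1 = (g-2)m + (m-1) \geq N + 1.
\]
Otherwise $G = \PGL_n$ with $n \leq 3$, and $E = \bbP(V)$ for a stable vector bundle $V$.
Then $u$ comes from an isomorphism $V \cong V \otimes \zeta$ with $\zeta^{\otimes n}$ trivial. Here $\zeta$ is nontrivial, because $V$ is simple.
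So $E$ lies in the thin locus $\calW_{\zeta}$ of Example \ref{ex:zeta}, and Proposition \ref{prop:thin} applies.

Suppose now that $\Aut(E)$ is infinitesimal. Then $p > 0$, and the restricted Lie algebra of global sections of $\ad(E)$ is nonzero.
Over an algebraically closed field, such a Lie algebra contains a nonzero element $\theta$ with $\theta^{[p]} = 0$ or $\theta^{[p]} = \theta$.
In the first case we apply Example \ref{ex:nil} and Proposition \ref{prop:thin}.
In the second case we apply Lemma \ref{lem:toral}, together with $m \geq \hv - 1$. This proves the theorem for simple adjoint groups.

For general $G$, write $\Gad = \prod_i G_i$ with simple factors $G_i$.
A $G$-bundle $E$ is stable if and only if the induced $G_i$-bundles are stable, and $\Aut(E)/Z$ embeds into the product of their automorphism groups.
So the complement of $\calM_G^{d,\rs}$ is contained in the union of the inverse images of the corresponding loci for the $G_i$.
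The maps $\calM_G^d \to \calM_{G_i}$ are flat \cite[Lemma 2.2.2]{pic}, so taking inverse images preserves codimension. Both assertions follow. \qed

\section{The obstruction against Poincar\'e families} \label{sec:obstruction}

From now on, $G$ is an arbitrary reductive group.

\begin{definition}
A \emph{Poincar\'e family} over an open subset $U \subseteq \frakM_G^d$ is a section of $\pi$ over $U$.
Since $U$ is reduced, this is a $G$-bundle $\calE$ on $C \times U$ whose restriction $\calE_y$ to $C \times \{y\}$ is semistable of class $y$, for all $y \in U$.
\end{definition}

Over $\frakM_G^{d,\rs}$, the map $\pi$ is a gerbe with band $Z$ \cite[Section 6]{BH}. We denote its class by
\[
  \psi_G^d \in \rmH^2(\frakM_G^{d,\rs}, Z),
\]
using flat cohomology because $Z$ need not be smooth. An open subset of $\frakM_G^{d,\rs}$ carries a Poincar\'e family if and only if $\psi_G^d$ vanishes on it.

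We recall the invariants introduced in \cite[Section 6]{BH}. Let $Z^0$ be the largest torus in $Z$, and put $G' = [G,G]$ and $\bar{G} = G/Z^0$.
Then $\pi_1(G') \subseteq \pi_1(\bar{G}) \subseteq \pi_1(\Gad)$.
An even $W$-invariant symmetric bilinear form on the coroot lattice extends to a $\Q$-valued form on the coweight lattice,
and induces a $\Q/\Z$-valued pairing on $\pi_1(\Gad)$.
Let $\Psi'(G)$ be the group of those pairings obtained in this way which vanish on $\pi_1(\bar{G}) \times \pi_1(G')$.
Pairing with the image of $d$ defines
\[
  \ev_G^d: \Psi'(G) \longrightarrow \Hom \bigl( \pi_1(\Gad)/\pi_1(G'), \Q/\Z \bigr).
\]
Let $e$ be the exponent of the finite group $\coker(\ev_G^d)$, and let $f$ be the exponent of the finite group $\Hom(Z/Z^0, \Gm)$.

\begin{theorem} \label{thm:order}
Let $g \geq 2$, with $G$, $d$ and the characteristic arbitrary.
\begin{itemize}
\item[i)] The class $\psi_G^d$ has order $e$ at the generic point of $\frakM_G^d$, and on every sufficiently small open neighborhood of any point of $\frakM_G^{d,\rs}$.
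\item[ii)] The class $\psi_G^d$ has order $\lcm(e,f)$ on $\frakM_G^{d,\rs}$.
\end{itemize}
\end{theorem}

\begin{theorem} \label{thm:domain}
Let $g \geq 2$. If an open subset $U \subseteq \frakM_G^d$ carries a Poincar\'e family, then $U \subseteq \frakM_G^{d,\rs}$.
\end{theorem}

\begin{corollary} \label{cor:existence}
Let $g \geq 2$.
\begin{itemize}
\item[i)] A point of $\frakM_G^d$ has an open neighborhood with a Poincar\'e family if and only if it is regularly stable and $\ev_G^d$ is surjective.
\item[ii)] There is a Poincar\'e family over $\frakM_G^{d,\rs}$ if and only if $\ev_G^d$ is surjective and $Z$ is a torus.
\item[iii)] There is a Poincar\'e family over all of $\frakM_G^d$ if and only if $Z$ is a torus, $G' \cong \prod_i \SL_{n_i}$,
and the image of $d$ generates $\pi_1(\PGL_{n_i})$ for every $i$.
\end{itemize}
\end{corollary}

These statements are proved in the remaining two sections. Theorem \ref{thm:order}.ii does not extend to genus one.

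\begin{example} \label{ex:elliptic}
Let $C$ have genus $1$. Take $G = \{(A_1,A_2) \in \GL_2 \times \GL_2 : \det A_1 = \det A_2\}$ and $d = 1 \in \pi_1(G) = \Z$.
Then $Z \cong \Gm \times \mu_2$, so $f = 2$.
A semistable $G$-bundle of type $d$ is a pair of stable vector bundles of rank $2$ and degree $1$, with an isomorphism of their determinants.
Its automorphism group is $Z$, and the two vector bundles are isomorphic by Atiyah's classification \cite{atiyah}.
So the diagonal $\GL_2 \to G$ identifies $\frakM_{\GL_2}^1$ with $\frakM_G^d = \frakM_G^{d,\rs}$.
A Poincar\'e bundle for $\GL_2$ induces one for $G$. Thus $\psi_G^d = 0$, although $\lcm(e,f)$ is even.
\end{example}

\section{Weights of line bundles} \label{sec:weights}

Put $X = \Hom(Z, \Gm)$; its torsion subgroup is $\Hom(Z/Z^0, \Gm)$.
For a non-empty open substack $\calU \subseteq \calM_G^d$, the action of $Z$ on the fibers of line bundles defines the weight homomorphism
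$\wt: \Pic(\calU) \to X$. We quote four facts from \cite[Section 7]{BH}, where they are proved for all $g \geq 2$.
In (c) and (d), $U \subseteq \frakM_G^{d,\rs}$ is a non-empty open subset and $\calU = \pi^{-1}(U)$.
\begin{itemize}
\item[(a)] The restriction map $\Pic(\calM_G^d) \to \Pic(\calU)$ is surjective \cite[Lemma 7.3]{BH}.
\item[(b)] The cokernel of $\wt: \Pic(\calM_G^d) \to X$ is isomorphic to $\coker(\ev_G^d)$ \cite[Proposition 7.2]{BH}.
\item[(c)] A line bundle of weight zero on $\calU$ descends to $U$.
\item[(d)] The class $n \psi_G^d$ vanishes on $U$ if and only if there is a homomorphism $\sigma: X \to \Pic(\calU)$ with $\wt \circ \sigma = n$ \cite[Lemma 7.4]{BH}.
\end{itemize}
In the presence of an exceptional factor, removing a divisor creates additional torsion in the Picard group. The next lemma shows that this torsion is harmless.

\begin{lemma} \label{lem:torsion}
Every torsion element of $\Pic(\calM_G^{d,\rs})$ has weight zero.
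\end{lemma}
\begin{proof}
By (a), such an element is the restriction of a line bundle $\calL$ on $\calM_G^d$. For some $n \geq 1$, we have $\calL^{\otimes n} \cong \calO(\sum_j a_j D_j)$,
where the $D_j$ are the prime divisors in the complement of $\calM_G^{d,\rs}$.

Let $\delta \in \Lambda$ be a lift of $d$. If $\alpha$ is the positive root of an exceptional factor, then $\langle \alpha, \delta \rangle$ is even.
After adding multiples of the coroots $\alpha^{\vee}$ to $\delta$, we may assume $\langle \alpha, \delta \rangle = 0$ for all these $\alpha$.
Let $E$ be the $G$-bundle induced from $\delta_* \calO_C(x)$. The centralizer of $\delta$ in $G$, which contains $T$, acts on $E$.
We claim that $T$ acts trivially on the fiber of each $\calO(D_j)$ at $E$.
Since the character group of $T$ is torsion-free, it will follow that $T$, and hence $Z$, acts trivially on the fiber of $\calL$.

Let $q$ be an exceptional factor for $D_j$ as in Theorem \ref{thm:codim}.ii, with root $\alpha$.
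The homomorphism $\SL_2 \to G$ attached to $\alpha$ centralizes $\delta$, and $\SL_2$ has no nontrivial characters.
So $\alpha^{\vee}(\Gm)$ acts trivially on the fiber.

Let $S$ be the largest torus in $\ker(\alpha) \subseteq T$, and let $H$ be its centralizer in $G$.
The character by which $S$ acts on the fibers of the pullback of $\calO(D_j)$ is constant on the connected stack $\calM_H^{\delta}$.
The map $q: H \to \PGL_2$ is surjective with central kernel, so $\calM_H^{\delta} \to \calM_{\PGL_2}^0$ is surjective \cite[Lemma 2.2.2]{pic}.
Hence some point of $\calM_H^{\delta}$ induces a stable $\PGL_2$-bundle. The canonical section of $\calO(D_j)$ does not vanish at this point,
so the character of $S$ is trivial. As $S$ and $\alpha^{\vee}(\Gm)$ generate $T$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
The locus $\frakM_G^{d,\rs}$ is non-empty by Theorem \ref{thm:codim}.
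By (a), (b) and (d), the order of $\psi_G^d$ on any non-empty open subset is a multiple of $e$. The same then holds at the generic point.

Write $X$ as a direct sum of cyclic groups with generators $\chi_i$. By (b), there are line bundles $\calL_i$ on $\calM_G^{d,\rs}$ of weight $e \chi_i$.
If $\chi_i$ has finite order $n_i$, then $\calL_i^{\otimes n_i}$ descends to $\frakM_G^{d,\rs}$ by (c).
So these finitely many powers are trivial over some neighborhood $U$ of any given point.
Over $U$, the assignment $\chi_i \mapsto \calL_i$ defines a homomorphism $\sigma$ with $\wt \circ \sigma = e$. By (d), this proves (i).

Put $n = \lcm(e,f)$. Send $\chi_i$ to $\calL_i^{\otimes n/e}$ if $\chi_i$ has infinite order, and to the trivial line bundle otherwise.
This defines $\sigma: X \to \Pic(\calM_G^{d,\rs})$ with $\wt \circ \sigma = n$, so $n \psi_G^d = 0$.
Conversely, suppose $n' \psi_G^d = 0$, and choose $\sigma$ as in (d). For a torsion element $\chi \in X$,
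Lemma \ref{lem:torsion} gives $n' \chi = \wt(\sigma(\chi)) = 0$. So $f$ divides $n'$, and so does $e$. This proves (ii).
\end{proof}

\section{Outside the regularly stable locus} \label{sec:boundary}

Let $\calE$ be a Poincar\'e family over a non-empty open subset $U \subseteq \frakM_G^d$, and put $\calU = \pi^{-1}(U)$.

\begin{lemma} \label{lem:kummer}
If $q: G \to \PGL_2$ is exceptional, then $q_* E$ is stable for every $E$ in $\calU$.
\end{lemma}
\begin{proof}
Let $\alpha$ be the positive root of this factor. Let $L$ be the inverse image in $G$ of the torus $q(T)$,
and let $P$ and $P^-$ be the two parabolic subgroups with Levi subgroup $L$. We view $\alpha$ as a character of $L$.
There is a unique lift $\delta \in \pi_1(L)$ of $d$ with $\langle \alpha, \delta \rangle = 0$.
Let $\calV \subseteq \calM_L^{\delta}$ be the open substack of all $F$ with $F \times^L G$ in $\calU$, and write $y(F) \in U$ for the image of this bundle.

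Suppose that the lemma fails. Then $\calV$ is non-empty by (S), and it is irreducible.
Let $\Delta \subseteq U$ be the closure of $y(\calV)$, with its reduced structure. It contains no stable point, so $\dim \Delta < \dim U$.

To a Borel reduction of a $\PGL_2$-bundle $\bbP(V)$, given by a line subbundle $M \subseteq V$, we attach the line bundle $M^{\otimes 2} \otimes (\det V)^{-1}$.
Let $\calV_+$ and $\calV_-$ be the constructible sets of those $F$ in $\calV$ for which $q_* \calE_{y(F)}$ has a Borel reduction
with line bundle $\alpha(F)$ and $\alpha(F)^{-1}$, respectively.
Since $q_* \calE_{y(F)}$ is S-equivalent to $\bbP(\calO_C \oplus \alpha(F))$, we have $\calV = \calV_+ \cup \calV_-$.
The reflection in $\alpha$ acts on $\calV$. It preserves $y(F)$ and inverts $\alpha(F)$, so it exchanges $\calV_+$ and $\calV_-$.
One of these sets contains a dense open subset of $\calV$, and therefore both do.

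Choose $F$ in $\calV_+ \cap \calV_-$ such that $\alpha(F)^{\otimes 2}$ is nontrivial and $y = y(F)$ is a smooth point of $\Delta$.
Then $q_* \calE_y = \bbP(V)$, where $V$ has two distinct line subbundles of the same slope as $V$. So $V$ is their direct sum,
and $\calE_y$ has a reduction to $L$ of type $\delta$.

The Lie algebras of $P$ and $P^-$ span $\gLie$. So the tangent space $\rmH^1(C, \ad(\calE_y))$ of $\calM_G^d$ at $\calE_y$
is spanned by the images of tangent spaces of $\calM_P^{\delta}$ and $\calM_{P^-}^{\delta}$.
These stacks are smooth, and by (S) they map into $\Delta$ near the points in question.
Hence the differential of $\pi$ at $\calE_y$ takes values in the tangent space $T_y \Delta$.
But this differential is surjective onto $T_y U$, because $\calE$ is a section of $\pi$.
This contradicts $\dim T_y \Delta = \dim \Delta < \dim U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domain}]
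By Lemma \ref{lem:kummer} and Theorem \ref{thm:codim}, the complement of the regularly stable locus $\calU^{\rs}$ in $\calU$ has codimension at least two.
On $C \times \calU$ we have the universal $G$-bundle and the pullback $\pi^* \calE$.
Locally on $\calU^{\rs}$ they are isomorphic, by an isomorphism that is unique up to $Z$.
So the induced $\Gad$-bundles are canonically isomorphic over $C \times \calU^{\rs}$.
Since $\calU$ is smooth and $\Gad$ is affine, this isomorphism extends to $C \times \calU$.

Let $E$ be a point of $\calU$. The group scheme $\Aut(E)$ acts tautologically on the fiber of the universal bundle at $E$.
It acts trivially on the fiber of $\pi^* \calE$, which comes from the scheme $U$. Hence it acts trivially on $E/Z$, and this means $\Aut(E) = Z$.
If some point of $\calU$ were not stable, then by (S), $\calU$ would contain a bundle induced from a proper Levi subgroup $L$.
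Its automorphism group would contain the center of $L$, which is larger than $Z$. So $\calU = \calU^{\rs}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:existence}]
Parts (i) and (ii) follow from Theorems \ref{thm:order} and \ref{thm:domain}.
By the same theorems, there is a Poincar\'e family over $\frakM_G^d$ if and only if $e = f = 1$ and all semistable bundles of type $d$ are regularly stable.
The conditions on $G'$ and $d$ in (iii) imply $e = 1$, because then $\Psi'(G) \cong \bigoplus_i \Z/n_i$ and $\ev_G^d$ multiplies each summand by a unit.
So we must show that these conditions hold if and only if $\calM_G^{d,\sst} = \calM_G^{d,\rs}$.

Suppose that all semistable bundles of type $d$ are stable, and let $\delta \in \Lambda$ lift $d$.
If a fundamental weight of $\Gad$ took an integral value on $\delta$, we could make this value zero by adding a multiple of the corresponding simple coroot.
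By (S), a semistable bundle of type $\delta$ under the corresponding maximal Levi subgroup would then induce a semistable $G$-bundle that is not stable.
So no fundamental weight is integral on $\delta$. Outside type $A$, some fundamental weight lies in the root lattice.
It follows that $\Gad = \prod_i \PGL_{n_i}$, and that the image $d_i$ of $d$ in $\Z/n_i$ is a generator for each $i$.
Conversely, under this condition all semistable bundles of type $d$ are stable. We assume it from now on.

Let $K$ be the kernel of the isogeny $\prod_i \SL_{n_i} \to G'$. Let $Y$ be the product of the moduli spaces of stable vector bundles $V_i$ of rank $n_i$,
with a fixed determinant of degree congruent to $d_i$. The group scheme $\prod_i J[n_i]$ acts on $Y$ by tensor product,
and the stabilizer of $(V_i)$ is the automorphism group scheme of the $\Gad$-bundle $(\bbP(V_i))$.
This $\Gad$-bundle lifts to a $G$-bundle $E$ of type $d$ \cite[Lemma 2.2.2]{pic}, and every stable $E$ of type $d$ arises in this way.
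The obstruction to lifting an automorphism to $E$ is the $Z$-torsor on $C$ induced by the corresponding $\prod_i \mu_{n_i}$-torsor.
So $\Aut(E)/Z$ is the stabilizer of $(V_i)$ in the subgroup scheme
\[
  \Gamma = \underline{\Hom} \bigl( \Hom(K, \Gm), J \bigr) \subseteq \prod\nolimits_i J[n_i],
\]
which has order $|K|^{2g}$. Thus all stable bundles are regularly stable if and only if $\Gamma$ acts freely on $Y$.

The variety $Y$ is smooth and projective with $\chi(\calO_Y) = 1$. In characteristic $0$ this holds because $Y$ is unirational,
and in general it follows by lifting the curve and the determinants to characteristic $0$.
The order of a finite group scheme acting freely on $Y$ divides $\chi(\calO_Y)$ \cite[\S 12]{mumford}.
Hence $\Gamma$ acts freely if and only if $K$ is trivial.
\end{proof}

\end{document}
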